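# Integrals of lattice equations and the torsion of their linearizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Startsev proved that a discrete hyperbolic equation has integrals only if its sequence of Laplace invariants terminates, and conjectured the converse. We prove a necessary and sufficient criterion for all algebraic lattice systems, with any stencil, any number of components and any number of independent variables: the torsion of the linearized system along a sublattice is spanned by differentials of rational functions. For quad systems this gives the exact number of integrals of each order. For birational scalar equations it gives the conjecture, with rational autonomous integrals. We also prove two theorems on two-dimensional systems without integrals. Their conservation laws with values in forms of degree three or more are trivial, and a reducible linearization always comes from a local substitution.

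## 1 Introduction

The Liouville equation $u_{xy}=e^u$ has an integral along each characteristic. Among the equations $u_{xy}=f(x,y,u,u_x,u_y)$, those with this property can be recognized from the linearization alone: their sequence of Laplace invariants terminates at both ends [1]–[4]. The discrete theory is less complete. Adler and Startsev [5] defined Laplace invariants for the equation
$$u_{i+1,j+1}=f(u_{i+1,j},u_{i,j+1},u_{ij})\tag{1}$$
and for its differential-difference analogue. They proved that termination is necessary for the existence of integrals and conjectured that it is sufficient. Startsev [6] derived from termination, under a further solvability condition, a *formal* integral, that is, an operator which behaves like the linearization of an integral. He left open the passage to genuine integrals. Related work includes a test by characteristic algebras [7], examples with integrals of arbitrarily high order [8], and solution formulae for linear equations [9]. In the fully discrete case these papers treat one equation on a four-point stencil.

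Here we consider arbitrary systems of algebraic difference equations for a vector $u_n$, $n\in\mathbb Z^\nu$. Let $T^e$ be the shift by $e\ne0$. A nonconstant function $g$ of finitely many $u_n$ is called an *integral along $e$* if $g,T^eg,T^{2e}g,\dots$ are algebraically dependent on solutions. It is *autonomous* if $T^eg=g$.

This is the usual notion, with explicit dependence on the discrete variables allowed as in [8]. Indeed, such a $g$ satisfies an ordinary difference equation. Hence there is a finite set $S$ such that, for every $l\in\mathbb Z$, $g$ is an algebraic function $I_l$ of the $u_n$ with $n\in S+le$, and the value of $I_l$ on a solution does not depend on $l$. Conversely, in that situation all $T^{-le}g$ are algebraic in the $u_n$ with $n\in S$, so they are dependent.

For example, the equation
$$u_{11}-u_{10}=2(u_{01}-u_{00})\tag{2}$$
has the integral $w=u_{01}-u_{00}$, with $T_1w=2w$, and the autonomous integral $T_2w/w$. Its multiplicative version
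$$u_{11}=u_{10}\,u_{01}^2\,u_{00}^{-2}\tag{3}$$
has the integral $w=u_{01}/u_{00}$, with $T_1w=w^2$. We shall see that (3) has no algebraic autonomous integral in this direction, so explicit dependence cannot be excluded from a general criterion.

The results are as follows. Section 2 describes the linearization as a module over the ring of difference operators. Section 3 contains the main theorem: every 1-form whose shifts along $e$ span a finite-dimensional space is a linear combination of differentials of *rational* integrals. The same holds for sublattices of any rank. Section 4 counts the integrals of multi-component quad systems and specializes the answer to the Laplace invariants of [5]. Section 5 weakens the hypothesis of the necessity theorem: for any stencil in two dimensions, one nontrivial conservation law of form degree at least three forces an integral. Section 6 shows that, when there are no integrals, reducibility of the linearization implies reducibility of the nonlinear system.

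Several ideas have earlier sources. For one independent variable, a local analytic counterpart of the main theorem is the accessibility criterion of discrete-time control theory [10], [11]. It gives local functions through the Frobenius theorem. Our proof is different, gives rational functions, and applies to any sublattice. It is modelled on the description of the zero-entropy factor as a tail σ-algebra [12]. Section 5 is a lattice counterpart of the vanishing theorem of Anderson and Kamran [2] for scalar second-order PDEs, and uses filtrations of the kind introduced in [13], [14]. For non-algebraic equations we obtain only a local statement, given at the end of Section 4.

## 2 Linearized systems and Laplace invariants

Let $k$ be a field of characteristic zero on which $\Gamma=\mathbb Z^\nu$ acts by automorphisms. Autonomous equations correspond to $k=\mathbb C$ with the trivial action, while $k=\mathbb C(i,j)$, for instance, allows variable coefficients.

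A *lattice system* is a field $K$, generated over $k$ by elements $u^\alpha_n$ ($n\in\Gamma$, $1\le\alpha\le N$), to which the action extends by $T^\gamma u_n=u_{n+\gamma}$. Thus $K$ consists of the rational functions on an irreducible shift-invariant variety of solutions. The equations are the polynomial relations among the $u_n^\alpha$.

Let $\Omega=\Omega_{K/k}$ be the space of Kähler differentials. For $E\subset K$, let $K\,dE$ be the span of the differentials of the elements of $E$. Elements of $K$ are algebraically independent over $k$ if and only if their differentials are linearly independent.

For a subgroup $\Lambda\subset\Gamma$, let $R_\Lambda$ be the ring of finite sums $\sum_{\lambda\in\Lambda}c_\lambda T^\lambda$ with $c_\lambda\in K$. Put $R=R_\Gamma$ and $R_e=R_{\mathbb Ze}$. Then $\Omega$ is a left $R$-module, generated by the $du_0^\alpha$ subject to the linearized equations. We call it the *linearization* of the system.

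We use the following standard properties of skew Laurent rings [15].

- Each $R_\Lambda$ is a two-sided Noetherian domain and has a skew field of fractions.
- The torsion elements of an $R_\Lambda$-module $M$ form a submodule $\operatorname{tor}_\Lambda M$. A finitely generated torsion-free module embeds in a free module.
- The ring $R_e$ is a principal ideal domain. Its finitely generated torsion-free modules are free, and its finitely generated torsion modules are finite-dimensional.

Dimensions are always taken over $K$, and "torsion" without qualification refers to $R$. If $M$ is an $R$-module, then $\operatorname{tor}_\Lambda M$ is an $R$-submodule. An element lies in $\operatorname{tor}_eM$ exactly when its shifts along $e$ span a finite-dimensional space.

Let $\mathcal I_\Lambda$ be the set of $g\in K$ whose shifts $T^\lambda g$, $\lambda\in\Lambda$, are algebraically dependent over $k$. Equivalently,
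$$\mathcal I_\Lambda=\{g\in K:\ dg\in\operatorname{tor}_\Lambda\Omega\}.$$
This is a $\Gamma$-invariant subfield. The integrals along $e$ are the elements of $\mathcal I_e$ that are transcendental over $k$.

A system on $\mathbb Z^2$ is a *quad system* if the dynamical variables $u_{i,0},u_{0,j}$ are algebraically independent and the value at each vertex of an elementary square is algebraic over the other three. It is *birational* if each of these values is a rational function of the other three. The linearization of a quad system is $R^N/R^NL$, where
$$L=T_1T_2-AT_1-BT_2-C,\qquad A,B,C\in GL_N(K).\tag{4}$$
Indeed, this quotient is spanned by the classes of the dynamical variables, whose differentials are independent.

For $N=1$ we recall the Laplace transformations of [5]. Put
$$a_0=-B,\qquad b_0=-T_1^{-1}(A),\qquad H_0=-C-a_0b_0.$$
As long as $H_l\neq0$, define
$$a_{l+1}=T_2(a_l),\qquad T_1(b_{l+1})=b_l\,\frac{T_2(H_l)}{H_l},\qquad H_{l+1}=T_2(H_l)+a_lT_1(b_{l+1})-a_{l+1}b_{l+1}.$$
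The forms $\omega_0=du_{00}$ and $\omega_{l+1}=(T_2+b_l)\omega_l$ satisfy
$$(T_1+a_l)\,\omega_{l+1}=-H_l\,\omega_l.\tag{5}$$
For $l=0$ this is the equation $L\,du=0$. Applying $T_2+T_1(b_{l+1})$ to (5) gives the next case. The $H_l$ are the Laplace invariants of [5] up to nonzero factors. The other half of the Laplace sequence is obtained by interchanging the two directions.

## 3 Existence of integrals

In general, taking differentials does not commute with intersecting fields. For example, the contact form $dy-z\,dx$ is spanned by differentials from $k(x,y)$ and also by differentials from $k(z,y-zx)$, although these fields have only constants in common. For nested families the situation is better.

**Lemma 1.** *Let $k\subset F\subset K$, and let $\{E_S\}$ be a family of fields between $k$ and $F$, each algebraically closed in $F$. Assume that the intersection of any two members contains a member, and put $E_\infty=\bigcap_SE_S$. Then*
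$$\bigcap_S K\,dE_S=K\,dE_\infty .$$

**Proof.** Let $\omega$ belong to the left-hand side. Write $\omega=\sum c_i\,db_i$ with $b=(b_1,\dots,b_t)$ in $F$. Let $J_S\subset E_S[X_1,\dots,X_t]$ be the ideal of polynomials vanishing at $b$. Since $E_S$ is algebraically closed in $F$, the extension $E_S(b)/E_S$ is regular. Hence the ideal $J_SF[X]$ is prime.

If $E_{S'}\subset E_S$, then $J_{S'}F[X]\subset J_SF[X]$. Fix $S$ for which $J_SF[X]$ has the least height. These two prime ideals then coincide for every $E_{S'}\subset E_S$. A reduced Gröbner basis does not change under extension of the coefficient field. So the reduced Gröbner basis of $J_S$ has its coefficients in every such $E_{S'}$, and therefore in $E_\infty$.

The form $\omega$ vanishes in $\Omega_{K/E_S}$, which contains $K\otimes\Omega_{E_S(b)/E_S}$. Thus $\omega$ is a linear combination of the forms $\sum_iP_{X_i}(b)\,db_i$, where $P$ runs through this Gröbner basis. Differentiating $P(b)=0$ shows that each of these forms lies in $K\,dE_\infty$. The opposite inclusion is obvious. ∎

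**Theorem 2.** *Let $K$ be a lattice system, $\Lambda\subset\Gamma$ a nonzero subgroup, and $E$ a $\Lambda$-invariant field with $k\subset E\subset K$. Then*
$$\operatorname{tor}_\Lambda(K\,dE)=K\,d(E\cap\mathcal I_\Lambda).$$
*In particular, the system has an integral along $e$ if and only if $\operatorname{tor}_e\Omega\ne0$. For $\Lambda=\mathbb Ze$, the maximal number of algebraically independent integrals in $E$ equals $\dim\operatorname{tor}_e(K\,dE)$.*

**Proof.** The right-hand side is contained in the left by the definition of $\mathcal I_\Lambda$. Conversely, let $\omega\ne0$ be a torsion element of $K\,dE$. Choose a finite tuple $a$ in $E$ with $\omega\in K\,da$, and put
$$F=k(T^\lambda a:\lambda\in\Lambda),\qquad M=K\,dF.$$
The $R_\Lambda$-module $M$ is generated by $da$. For a finite set $S\subset\Lambda$, let $E_S$ be the algebraic closure in $F$ of $k(T^\lambda a:\lambda\in\Lambda\setminus S)$. These fields satisfy the hypotheses of Lemma 1, and $K\,dE_S$ is spanned by the $T^\lambda da$ with $\lambda\notin S$.

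First we show that $\omega$ lies in every $K\,dE_S$. Let $P\omega=0$ with $0\ne P\in R_\Lambda$. Choose a homomorphism $\chi:\Lambda\to\mathbb Z$ that is injective on the support of $P$. Multiplying $P$ on the left by a monomial, we may assume $P=1-G$, where $G$ contains only shifts with $\chi(\lambda)\geq1$. Then $\omega=G^l\omega$ for all $l$, and $G^l$ contains only shifts with $\chi(\lambda)\ge l$. For large $l$ none of them belongs to $S$. Thus $\omega\in K\,dE_S$, and Lemma 1 gives $\omega\in K\,dE_\infty$.

It remains to show that $E_\infty\subset\mathcal I_\Lambda$. Suppose that $g\in E_\infty$ and $dg$ is not a torsion element. Since $M/\operatorname{tor}_\Lambda M$ embeds in a free module, there is a homomorphism $\varphi:M\to R_\Lambda$ with $\varphi(dg)\ne0$. Choose $\mu$ such that $T^\mu$ occurs in $\varphi(dg)$. Let $\ell(\theta)$ be the coefficient of $T^\mu$ in $\varphi(\theta)$. This is a $K$-linear functional on $M$. Since $\varphi(T^\lambda da)=T^\lambda\varphi(da)$, it vanishes on $T^\lambda da$ for all $\lambda$ outside a finite set $S$. So $\ell$ vanishes on $K\,dE_S$, which contains $dg$. This contradicts $\ell(dg)\neq0$. ∎

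In particular, let $E$ be generated by the $u_n$ in a strip $S+\mathbb Ze$ with $S$ finite. Then $K\,dE$ is a finitely generated module over the principal ideal domain $R_e$. Counting the nonlinear integrals supported in the strip is therefore a linear problem, whatever the stencil.

The proof does not use that $N$ is finite. Treating derivatives as additional components, we can apply it to the discrete directions of algebraic differential-difference systems.

For a continuous direction the analogous assertion about rational integrals is false. The chain $u_{i+1,x}=u_{i+1}u_{i,x}$ has the $x$-integral $u_{i+1}e^{-u_i}$. A rational $x$-integral would be independent of $x$ and constant on the curves $u_{i+1}=c_ie^{u_i}$, $c_i>0$. These curves are Zariski dense, because iterated exponentials are algebraically independent.

## 4 Quad systems

An integral of a quad system along $e_1=(1,0)$ has *order at most $n$* if some shift of it by a power of $T_2$ is algebraic over
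$$K_n=k(u_{00},u_{01},\dots,u_{0n}).$$
Let $\tau_n$ be the maximal number of algebraically independent integrals along $e_1$ that are algebraic over $K_n$.

**Theorem 3.** *A quad system has integrals only along the two axes. Every integral along $e_1$ has finite order, and for $n\ge1$*
$$\tau_n=Nn-\operatorname{rank}\frac{\partial(u_{m,1},\dots,u_{m,n})}{\partial(u_{1,0},\dots,u_{m-1,0})},\qquad m=Nn+1,\tag{6}$$
*where the derivatives are taken with respect to the dynamical variables. If the system is birational, the integrals algebraic over $K_n$ belong to $K_n$.*

**Proof.** Let $e$ be a primitive vector off the axes, and complete it to a basis $e,e'$ of $\mathbb Z^2$. The operator (4) has a single term of highest degree and a single term of lowest degree in $T^{e'}$, both with invertible coefficients. Division with remainder shows that $\Omega$ is free over $R_e$. So there are no integrals along $e$.

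Let $E$ be the field generated by the $u_{ij}$ with $0\le j\le n$. Put $M_n=K\,dE$ and $V_n=\operatorname{tor}_{e_1}M_n$. Let $W_i$ be the span of the components of $du_{i,0},\dots,du_{i,n}$. Write $W_{\ge i}$ and $W_{\le i}$ for the sums of the $W_{i'}$ with $i'\ge i$ and $i'\le i$, respectively. By (4), these sums are obtained from $W_i$ by adjoining the forms $du_{i',0}$ with $i'>i$ and $i'<i$, respectively. The dynamical variables based at $(i,0)$ are independent, so
$$W_{\le i}\cap W_{\ge i}=W_i.\tag{7}$$

A finite-dimensional $T_1$-invariant subspace of $M_n$ lies in $W_{\le i}$ for some $i$, and hence for all $i$. The same holds for $W_{\geq i}$. By (7),
$$V_n=\bigcap_{i\in\mathbb Z}W_i .$$
In particular $V_n\subset W_0$, so every integral in $E$ is algebraic over $K_n$. Each integral along $e_1$ lies in such a field $E$ after a shift, and therefore has finite order. Theorem 2 gives $\tau_n=\dim V_n$.

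Put $U_m=W_0\cap W_m$ for $m\ge1$. By (7), $U_m=W_0\cap W_1\cap\dots\cap W_m$, whence $U_{m+1}=U_m\cap T_1U_m$. This sequence decreases strictly until it reaches a $T_1$-invariant space, which must be $V_n$. Since $\dim U_1=Nn$, we have $U_m=V_n$ for $m=Nn+1$.

Now expand a form $\sum_{j=0}^nc_j\,du_{m,j}$, with row vectors $c_j$, in the differentials of the dynamical variables. It lies in $W_0$ exactly when the coefficients of $du_{1,0},\dots,du_{m,0}$ vanish. The last of these conditions determines $c_0$. The others say that $(c_1,\dots,c_n)$ lies in the left kernel of the matrix in (6). This proves (6).

In the birational case $K$ is purely transcendental over $K_n$, which gives the last assertion. ∎

For $N=n=1$ the matrix in (6) is $-T_1(H_0)$. Thus (6) extends the Laplace test to systems, with no invertibility assumptions on matrix Laplace invariants. In the scalar case one can say more.

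**Theorem 4.** *A scalar quad equation has an integral along $e_1$ if and only if some $H_p$ vanishes. In that case $\tau_n=\max(0,n-p)$. There is an integral $w$ of order $p+1$ such that $T_1w$ is algebraic over $k(w)$ and every integral along $e_1$ is algebraic in the shifts $T_2^jw$.*

*If moreover the equation is birational and autonomous over $\mathbb C$, then it has a rational autonomous integral along $e_1$. The least order of such an integral is $p+1$ or $p+2$.*

**Proof.** Suppose that $H_0,\dots,H_{n-1}$ are nonzero. The forms $\omega_0,\dots,\omega_n$ are a basis of $W_0$, and by (5) they all lie in $R_{e_1}\omega_n$. So $M_n$ is a cyclic $R_{e_1}$-module. It is infinite-dimensional, hence free, and $\tau_n=0$.

Now let $H_p=0$. By (5), the form $\omega_{p+1}$ is a torsion element. For $n>p$, its shifts $T_2^j\omega_{p+1}$, $0\le j<n-p$, are independent elements of $V_n$. On the other hand, $\tau_p=0$ and $\tau_{n+1}\le\tau_n+1$, because $\dim M_{n+1}/M_n=1$. So these shifts form a basis of $V_n$. By Theorem 2 the line $V_{p+1}$ is spanned by $dw$ for some integral $w$. The assertions about $w$ follow.

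In the birational autonomous case, consider the field $F=E\cap\mathcal I_{e_1}$ for $n=p+1$. It is $T_1$-invariant, has transcendence degree one, and is contained in $K_{p+1}$. By the generalized Lüroth theorem [16], a subfield of transcendence degree one of a field of rational functions has a single generator. So we may assume $F=\mathbb C(w)$. Then $T_1$ acts on $w$ by a Möbius transformation, and after a change of generator
$$T_1w=\lambda w\qquad\text{or}\qquad T_1w=w+1.$$
If this transformation has finite order $r$, then $w^r$ is an autonomous integral of order $p+1$. Otherwise it fixes no nonconstant element of $F$, and $T_2w/w$ or $T_2w-w$, respectively, is an autonomous integral of order $p+2$. ∎

Applied in both directions, Theorem 4 proves the conjecture of [5] for birational, and in particular multi-affine, equations (1). Both values of the order occur. The discrete Liouville equation of [5] has $p=1$ and autonomous integrals of order two. Equation (2) has $p=0$, and its least order is also two.

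Birationality cannot be dropped from the last assertion. Both Laplace sequences of (3) terminate. An autonomous integral of (3) along $e_1$ would be algebraic over the field generated by all shifts of $w=u_{01}/u_{00}$, and its minimal polynomial would have $T_1$-invariant coefficients. For some $r$, each coefficient would be a rational function $G$ of the independent variables $y_j=T_1^{-r}T_2^jw$, satisfying $G(\dots,y_j^2,\dots)=G(\dots,y_j,\dots)$. Comparing degrees shows that $G$ is constant.

Formula (6) also holds, locally, for analytic quad systems. Let $f$ in (1) be an analytic vector function near a constant solution, with invertible Jacobians $A,B,C$. Take for $K$ the meromorphic germs in finitely many dynamical variables, and for $\Omega$ the span of their differentials. The linear algebra in Theorem 3 is unchanged, and
$$V_n=W_0\cap W_m=W_0\cap W_{-m}.$$
The first equality shows that the coefficients of the reduced echelon basis of $V_n$ depend only on $u_{00},\dots,u_{0n}$ and on the $u_{i,0}$ with $i>0$. The second shows the same with $i<0$. So they depend only on $u_{00},\dots,u_{0n}$.

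Hence the image of $dV_n$ in $\bigwedge^2(\Omega/V_n)$ lies in $\bigwedge^2(W_0/V_n)$. By $T_1$-invariance it also lies in $\bigwedge^2(W_m/V_n)$, so it is zero. The Frobenius theorem now gives, near a generic point, the number (6) of independent analytic functions of $u_{00},\dots,u_{0n}$ whose differentials span the $T_1$-invariant space $V_n$. This is the accessibility argument of [11], applied to a strip.

## 5 Conservation laws of higher degree

In this section and the next, $\nu=2$ and the system is not underdetermined, that is, $\Omega$ is a torsion module. This holds for quad systems and for a scalar equation on any stencil.

A *conservation law of degree $s$* is a pair of $s$-forms $\alpha,\beta\in\bigwedge^s\Omega$ with
$$(T_1-1)\alpha=(T_2-1)\beta .$$
It is *trivial* if $\alpha=(T_2-1)\gamma$ and $\beta=(T_1-1)\gamma$ for some $s$-form $\gamma$. Degree zero gives ordinary conservation laws, and degree two includes multisymplectic structures [17].

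We need four lemmas on $R$-modules. Tensor products are taken over $K$, with the diagonal action of the shifts. An element is *directional* if it lies in $\operatorname{tor}_e$ for some $e\neq0$. A module is *pure* if it has no nonzero finite-dimensional submodule. A finitely generated torsion module is *critical* if it is infinite-dimensional and all its proper quotients are finite-dimensional. A critical module is pure.

**Lemma 5.** *If an $R$-module $M$ is torsion-free over $R_\Lambda$, then so is $M\otimes Z$ for every $R$-module $Z$.*

**Proof.** A finitely generated $R_\Lambda$-submodule of $M$ embeds in some $R_\Lambda^r$. The space $R_\Lambda^r\otimes Z$ is graded by $\Lambda$, and $T^\lambda$ maps its homogeneous components bijectively, shifting the degree by $\lambda$. Comparing highest terms in a lexicographic order shows that it has no torsion. ∎

**Lemma 6.** *Let $M\ne0$ be a finitely generated pure torsion module.*

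*(a) For some primitive $e$, the module $M$ and all its pure subquotients are free of finite rank over $R_e$.*

*(b) There is a critical submodule $M_1$ with $M/M_1$ pure. If $M$ has a nonzero submodule of infinite codimension, one can take $M_1\ne M$.*

*(c) $M$ has a finite filtration with critical quotients.*

**Proof.** Each of finitely many generators of $M$ is killed by a nonzero operator. Choose a basis $e,e'$ of $\mathbb Z^2$ such that the terms of each of these operators have distinct degrees in $T^{e'}$. Division with remainder shows that $M$ is finitely generated over $R_e$. For a subquotient, $\operatorname{tor}_e$ is then a finite-dimensional $R$-submodule. This proves (a).

A subquotient has $R_e$-rank zero exactly when it is finite-dimensional. Among the nonzero $R$-submodules of least rank, choose a maximal one, $M_1$. Minimality of the rank makes $M_1$ critical, and maximality makes $M/M_1$ pure. A nonzero submodule of infinite codimension has smaller rank than $M$. This proves (b), and (c) follows by induction on the rank. ∎

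Let $\chi:\mathbb Z^2\to\mathbb Z$ be a homomorphism. A *$\chi$-filtration* of $M$ is a decreasing chain of subspaces $M^n$, $n\in\mathbb Z$, with union $M$ and intersection zero, such that $T^\gamma M^n=M^{n+\chi(\gamma)}$.

**Lemma 7.** *If $M$ is critical, $e$ is primitive and $M\ne\operatorname{tor}_eM$, then $M$ has a $\chi$-filtration with $\chi(e)\ne0$.*

**Proof.** Choose coordinates with $e=e_1$, and take $m\notin\operatorname{tor}_eM$. Call the difference between the highest and lowest degrees in $T_2$ the width of an operator. Let $L\neq0$ be an operator of least width with $Lm=0$. This width is positive. Division by $L$ over the skew field of fractions of $R_e$ shows that every $P$ with $Pm=0$ satisfies
$$qP=GL\qquad\text{for some } 0\ne q\in R_e,\ G\in R.\tag{8}$$

The Newton polygon of $L$ has an edge that is not parallel to $e$. Choose a surjective $\chi$ whose minimum on the polygon is attained along this edge. Then $\chi(e)\ne0$.

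Take the parts of lowest $\chi$-degree in (8); this operation is multiplicative. The lowest part of $q$ is a monomial, while that of $L$ has at least two terms. So for $P\neq0$ the lowest part of $P$ is not a monomial. Writing $R^{(n)}$ for the span of the $T^\gamma$ with $\chi(\gamma)\ge n$, we conclude that
$$m\notin R^{(1)}m.\tag{9}$$

Let $m_a$ be finitely many generators of $M$, and put $M^n=\sum_aR^{(n)}m_a$. These spaces decrease, have union $M$, and satisfy $T^\gamma M^n=M^{n+\chi(\gamma)}$.

Suppose that $M^n=M$ for some $n$. Then $M$ is finitely generated over $R^{(0)}$, which is a skew polynomial ring over a skew Laurent ring and hence Noetherian. The chain $R^{(0)}m\subset R^{(-1)}m\subset\cdots$ therefore stabilizes. After a shift this gives $R^{(0)}m=R^{(1)}m$, contrary to (9).

So $M^n\ne M$. As the $M^n$ are shifts of one another, $M^{n+1}\ne M^n$ for all $n$. Their intersection is thus a submodule of infinite codimension, and it is zero because $M$ is critical. ∎

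**Lemma 8.** *If $M$ is a finitely generated pure torsion module, then every nonzero torsion submodule of $M\otimes M$ contains a nonzero directional element.*

**Proof.** By Lemma 6(c), $M\otimes M$ has a finite filtration with quotients $X\otimes Y$, where $X$ and $Y$ are critical. A nonzero submodule of $M\otimes M$ has a nonzero submodule that embeds in one of these quotients. It therefore suffices to show that $X\otimes Y$ is either torsion-free or equal to its own $\operatorname{tor}_e$ for some $e$.

Suppose that $X$ and $Y$ have filtrations for linearly independent $\chi$ and $\chi'$. For $0\ne\xi\in X\otimes Y$, let $a$ be the largest integer with $\xi\in X^a\otimes Y$. Let $b$ be the largest integer such that the image of $\xi$ in $(X^a/X^{a+1})\otimes Y$ lies in $(X^a/X^{a+1})\otimes Y^b$. Nonzero elements with distinct pairs $(a,b)$ are linearly independent. The shift $T^\gamma$ adds $(\chi(\gamma),\chi'(\gamma))$ to the pair. Hence all shifts of $\xi$ are independent, and $X\otimes Y$ is torsion-free.

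By Lemmas 6(a) and 7, both modules have filtrations, with nonzero homomorphisms $\chi$ and $\chi'$. If these are independent, we are done. Otherwise they vanish on a common primitive vector $e$. If one of the modules differs from its $\operatorname{tor}_e$, Lemma 7 gives it a new filtration whose homomorphism does not vanish on $e$, and we are again in the independent case. In the remaining case both modules are $R_e$-torsion, and so is their tensor product. ∎

**Theorem 9.** *Let a system on $\mathbb Z^2$ be not underdetermined and have no integrals. Then $\Omega^{\otimes s}$ is torsion-free for $s\ge2$, and every conservation law of degree $s\ge3$ is trivial.*

**Proof.** By Theorem 2, $\Omega$ has no nonzero directional elements, so it is pure. By Lemma 5, $\Omega\otimes\Omega$ has no nonzero directional elements either. Lemma 8 shows that it is torsion-free, and Lemma 5 extends this to the higher powers.

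Conservation laws modulo trivial ones form the group $H^1(\mathbb Z^2,\bigwedge^s\Omega)$. The module $\bigwedge^s\Omega$ is a direct summand of $Y=\Omega\otimes X$, where $X=\Omega^{\otimes(s-1)}$ is torsion-free. So it is enough to prove $H^1(\mathbb Z^2,Y)=0$.

This statement does not depend on the basis of the lattice. By Lemma 6(a), we may assume that $\Omega$ has a finite $R_{e_1}$-basis $m_a$. Then
$$Y=\bigoplus_{n\in\mathbb Z}T_1^nY_0,\qquad Y_0=\bigoplus_am_a\otimes X.$$
It follows that $T_1-1$ is injective on $Y$ and that $Y=Y_0\oplus(T_1-1)Y$ as an abelian group.

Let $(T_1-1)\alpha=(T_2-1)\beta$. Subtracting a trivial pair, we may assume $\beta=\sum_am_a\otimes x_a$. Write $T_2m_a=\sum_{b,n}c_{abn}T_1^nm_b$. The condition $(T_2-1)\beta\in(T_1-1)Y$ becomes
$$x_b=\sum_{a,n}T_1^{-n}\bigl(c_{abn}\,T_2x_a\bigr).$$
The submodule generated by the $x_a$ embeds in a free $R$-module. There, the lowest degree in $T_2$ on the right-hand sides exceeds the lowest degree occurring in the $x_a$, unless all $x_a$ vanish. Hence $\beta=0$, and then $\alpha=0$. ∎

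**Corollary 10.** *For a birational autonomous scalar quad equation over $\mathbb C$ and any fixed $s\ge3$, the following are equivalent:*

1. *the Laplace sequence terminates at one end at least;*
2. *there is a rational autonomous integral;*
3. *there is a nontrivial conservation law of degree $s$.*

**Proof.** Theorems 3, 4 and 9 give (3)⇒(1)⇒(2). Now let $I$ be an autonomous integral, say along $e_1$. It is a nonconstant function of finitely many $u_{0,j}$, so the forms $\theta_j=T_2^j\,dI$ are independent. The pair $\alpha=\theta_0\wedge\dots\wedge\theta_{s-1}$, $\beta=0$ is a conservation law.

If $\alpha=(T_2-1)\gamma$, then
$$\sum_{j=0}^{n-1}T_2^j\alpha=T_2^n\gamma-\gamma .$$
The right-hand side is built from a space of 1-forms whose dimension is bounded independently of $n$. Contract the left-hand side with the vectors dual to $\theta_{j+1},\dots,\theta_{j+s-1}$. The result is $\pm\theta_j\pm\theta_{j+s}$ for $0\le j<n-1$, and $\pm\theta_{n-1}$ for $j=n-1$. These $n$ forms are independent, which is a contradiction for large $n$. ∎

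The bound $s\ge3$ is sharp. For the equation $u_{11}-u_{00}=c(u_{10}-u_{01})$ with $c\ne0,\pm1$, all the $H_l$ in both directions equal $c^2-1$. So it has no integrals. Direct substitution shows that
$$\alpha=du_{00}\wedge du_{01},\qquad\beta=du_{00}\wedge du_{10}$$
is a conservation law. It is nontrivial by the argument just given, with $\theta_j=du_{0,j}$ and $s=2$.

## 6 Reducible linearizations

Call the linearization *reducible* if $\Omega$ has a nonzero submodule of infinite codimension. For a scalar equation with $\Omega=R/RL$, this happens whenever $L$ is a product of two operators that are not monomials. For a scalar quad equation, a vanishing Laplace invariant produces such a submodule, and Theorem 2 shows that it comes from nonlinear functions. On larger stencils the linearization can be reducible without having any directional elements. We show that this too has a nonlinear origin.

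**Theorem 11.** *Let a system on $\mathbb Z^2$ be not underdetermined and have no integrals, and let its linearization be reducible. Then there are a finitely generated field $F$, $k\subset F\subset K$, and commuting $k$-derivations $D_1,\dots,D_q$ of $F$ with the following property. The forms in $K\,dF$ annihilated by all $D_i$ generate a nonzero submodule $\Theta\subset\Omega$ of infinite codimension.*

**Proof.** As before, $\Omega$ is pure. By Lemma 6, there is a critical submodule $\Theta$ such that $Q=\Omega/\Theta$ is nonzero and pure. There is also a vector $e$ such that $\Omega$ and $Q$ are free of finite rank over $R_e$.

Consider the map
$$\partial:\Theta\to\textstyle\bigwedge^2Q\subset Q\otimes Q$$
that sends $\omega$ to the image of $d\omega$. It is $K$-linear and commutes with the shifts, so it is a homomorphism of $R$-modules. If it were injective, Lemma 8 would give a nonzero directional element of $\Theta$, contrary to Theorem 2. So its kernel is nonzero, and its image is finite-dimensional. By Lemma 5, $Q\otimes Q$ is torsion-free over $R_e$. Hence $\partial=0$, that is,
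$$d\Theta\subset\Theta\wedge\Omega.\tag{10}$$

Since $\Theta$ is infinite-dimensional, (10) alone does not allow us to use the Frobenius theorem. We must reduce to finitely many variables. Choose a finite tuple $a$ in $K$ such that the differentials of the $a_n=T^{ne}a$ span $\Omega$. Then $K$ is algebraic over the field generated by the $a_n$.

Let $\mathcal D$ be the $K$-space of those $k$-derivations of $K$ that annihilate $\Theta$ and all but finitely many $a_n$. By (10), it is closed under commutators. An $R_e$-basis of $Q$ gives, by shifting, a $K$-basis of $Q$, whose coordinate functionals belong to $\mathcal D$. Therefore $\Theta$ is exactly the annihilator of $\mathcal D$.

Take a finite tuple $b$ such that $K\,db$ contains generators of $\Theta$. Choose $v_1,\dots,v_q$ among the entries of $b$ whose differentials form a basis of the image of $K\,db$ in $Q$. Choose $D_i\in\mathcal D$ with $D_iv_j=\delta_{ij}$. Let $\mathcal D'\subset\mathcal D$ consist of the derivations that kill all the $v_j$; they kill $b$ as well. Then
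$$\mathcal D=\mathcal D'\oplus KD_1\oplus\dots\oplus KD_q,\qquad[D_i,\mathcal D']\subset\mathcal D',\qquad[D_i,D_j]\in\mathcal D'.$$

Let $F$ be generated over $k$ by $b$ and all its iterated derivatives under the $D_i$. Induction on the order of the derivative, using $DD_ig=D_iDg+[D,D_i]g$, shows that $\mathcal D'$ kills $F$. So the $D_i$ commute on $F$, and their annihilator in $K\,dF$ is $\Theta\cap K\,dF$. This space contains generators of $\Theta$.

It remains to check that $F$ is finitely generated. Only finitely many of the elements $D_ia_n$ are nonzero. Choose a finite set $J$ such that they, and $b$, are algebraic over $k(a_n:n\in J)$. The algebraic closure of this field in $K$ is stable under the $D_i$, so it contains $F$. Thus $F$ has finite transcendence degree.

Let $F_r$ be the field generated by the derivatives of $b$ of order at most $r$. For some $r$, the field $F_{r+1}$ is algebraic over $F_r$. It is then stable under the $D_i$, and so equals $F$. ∎

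For $k=\mathbb C$, the $D_i$ are commuting vector fields on a finite-dimensional variety, independent at a generic point. Near such a point they have analytic first integrals $w^1,\dots,w^t$ whose differentials span their annihilator. These are functions of finitely many $u_n$. Along a generic solution we may choose them at every site, and their differentials then span $\Theta$.

Since $\Theta$ is a torsion module, the $w$'s at different sites are functionally dependent, so they satisfy lattice equations of their own. Since $\Omega/\Theta$ is infinite-dimensional, the local substitution $u\mapsto w$ is not invertible.

In contrast with Theorem 2, the functions obtained here are only asserted to be analytic. For example, the factorization
$$(T_1+T_2)^2-2=(T_1+T_2-\sqrt2)(T_1+T_2+\sqrt2)$$
corresponds to the transcendental substitution $w=u_{10}u_{01}u_{00}^{\sqrt2}$. It takes the algebraic equation $u_{20}u_{11}^2u_{02}=u_{00}^2$ to $w_{10}w_{01}=w_{00}^{\sqrt2}$.
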